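# Deterministic equivalents of MIMO capacity are accurate at every size and every SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random matrix theory approximates the mutual information of a multi-antenna channel by a fixed-point formula, its deterministic equivalent. The known guarantees are asymptotic or deteriorate with the signal-to-noise ratio (SNR). We prove uniform ones. For a Rician channel made of K independent Kronecker terms, the formula is within 6K nats of the total ergodic mutual information. This holds for all dimensions, SNRs, correlation matrices, line-of-sight components and precoders. For non-Gaussian fading with four moments and a small-ball bound, the error is O(K log r) with exponential tails, where r is the largest block size. Both orders are optimal. As consequences we obtain multiple-access capacities within a constant gap, and a local eigenvalue law for arbitrarily deformed non-Hermitian matrices.

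## 1. Introduction

### The model

Consider the N×n channel matrix

$$H=M+\sum_{k=1}^K U_kX_kV_k^*,\qquad \mathcal I=\log\det(I+HH^*).\tag{1}$$

The line-of-sight matrix $M$ and the nonzero matrices $U_k,V_k$ are deterministic and **arbitrary**. They absorb the SNR, the noise covariance and any precoder. The matrix $X_k$ has size $N_k\times n_k$. All entries of all the $X_k$ are independent, with mean 0 and variance 1.

Put $R_k=U_kU_k^*$ and $T_k=V_kV_k^*$. For $a,b\in[0,\infty)^K$ let

$$A=I+\sum_k a_kR_k,\qquad B=I+\sum_k b_kT_k,\qquad D(a,b)=\det\begin{pmatrix}A&M\\-M^*&B\end{pmatrix},$$

$$P=(A+MB^{-1}M^*)^{-1},\qquad Q=(B+M^*A^{-1}M)^{-1}.$$

The equations

$$a_k=\operatorname{tr}T_kQ,\qquad b_k=\operatorname{tr}R_kP\tag{2}$$

have a positive solution by Brouwer's theorem, and it is unique [14]. They say that $(a,b)$ is a critical point of $\log D(a,b)-\sum a_kb_k$. The *deterministic equivalent* is the critical value

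$$\mathcal V=\log D(a,b)-\sum_k a_kb_k.$$

The K-user multiple-access channel of Wen, Pan, Wong, Guo and Chen [1] is a special case of (1), and $\mathcal V$ is then their $N\mathcal V_N$. We do not divide $\mathcal I$ or $\mathcal V$ by the number of antennas.

### Results

Let $r_k=\min(N_k,n_k)$ and $\Lambda=\sum_k\log(1+r_k)$. Condition (F), with constants $L\ge1$ and $\gamma\in(0,1]$, requires every entry $x$ of every $X_k$ to satisfy

$$\mathbb E|x|^4\le L,\qquad \mathbb P(|x-w|\le t)\le Lt^\gamma\quad(w\in\mathbb C,\ t>0).\tag{F}$$

The second requirement holds for bounded densities on ℝ or ℂ. It also holds for a uniform phase times an independent Nakagami, Weibull, log-normal or constant amplitude. Throughout, $C$ denotes constants depending only on $L$ and $\gamma$.

**Theorem 1 (general fading).** Assume (F) and let $\kappa=\gamma/20$. Then

$$\mathbb E\,e^{\kappa|\mathcal I-\mathcal V|}\le e^{C\Lambda}.$$

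In particular, $\mathbb E|\mathcal I-\mathcal V|\le C\Lambda$, and $\mathbb P(|\mathcal I-\mathcal V|>C\Lambda+t)\le e^{-\kappa t}$ for $t\ge0$.

**Theorem 2 (constant gap).** If the entries are standard complex Gaussians, then

$$|\mathbb E\,\mathcal I-\mathcal V|\le 6K.$$

Section 5 gives the consequences and shows that both orders are optimal.

### Previous work

The following errors are for the total mutual information at fixed SNR, as the dimensions grow proportionally.

- The papers [1,2,3] give error $o(N)$. The paper [1] left open the case of several users with a line of sight and general receive correlations.
- Zhang, Wen, Jin, Gao and Wong [6] settled that case for fixed K and bounded spectral norms. Their error is $O(\sqrt N)$ for entries with six moments.
- For complex Gaussian entries and bounded norms, the error is $O(1/N)$ [4,5,6].
- For K=1, the order-one non-Gaussian bias is known for diagonal correlations [7]. For real centered channels with general correlations, the bias and a central limit theorem are in [8].

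The last two groups of results are finer than ours within their regime. However, all these estimates depend on the SNR and on norm or trace bounds. Nonasymptotic bounds exist for uncorrelated entries [9]. The general resolvent comparisons of [10] are also nonasymptotic, but they deteriorate polynomially in the SNR. I know of no earlier bound, even of order $o(N)$, that is uniform over all deterministic matrices in (1).

### Method and credit

We pass through the mean determinant $Z=\mathbb E\det(I+HH^*)$. The Jensen bound $\mathbb E\mathcal I\le\log Z$ is classical in this field, and Gurvits connected it with stable polynomials [11]. Han and Song [12] recently used the second moment of the determinant to prove the circular law for doubly stochastic variance profiles, together with results for more general profiles. I claim no priority for comparing a determinant with its second moment.

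Section 2 compares $\log Z$ with $\mathcal V$, using the capacity method of Gurvits and of Anari and Oveis Gharan [13]. Section 3 compares $\mathcal I$ with $\log Z$. Its key point is that among any $r$ columns of a block, one has influence at most $1/r$ (Lemma 4).

Section 4 removes the logarithm. It shows that $\mathcal V$ solves the heat equation up to a universally bounded defect (Lemma 7). It then doubles variables, as in the theory of viscosity solutions [16].

## 2. The mean determinant

For $m\in\mathbb Z_{\ge0}^K$, let $d_m$ be the coefficient of $\prod_k(a_kb_k)^{m_k}$ in the polynomial $D$. Write $m!=\prod m_k!$ and use the convention $0^0=1$.

**Proposition 3.** We have

$$Z=\sum_m m!\,d_m,\qquad 0\le d_m\le e^{\mathcal V}\prod_k\frac{e^{m_k}}{m_k^{m_k}},\tag{3}$$

$$\mathcal V\le\log Z\le\mathcal V+2\Lambda.\tag{4}$$

A real polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane. We use three standard facts [15].

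- **(S1)** If $C_0$ is Hermitian and $C_i\succeq0$, then $\det(C_0+\sum z_iC_i)$ is stable or zero.
- **(S2)** Fixing a variable of a stable polynomial at a real value gives a stable or zero polynomial. If $f+z_2h$ is stable and multi-affine, with $f,h$ free of $z_2$, then $f-\partial_{z_1}h$ is stable or zero (the Lieb–Sokal lemma).
- **(S3)** If $e_0+e_1z_1+e_2z_2+e_3z_1z_2$ is stable, then $e_1e_2\ge e_0e_3$.

*Proof.* We may delete zero columns of $U_k$ and $V_k$. For $\alpha=(k,i,j)$, let $u_\alpha$ be column $i$ of $U_k$ and $v_\alpha$ column $j$ of $V_k$. Then $H=M+\sum x_\alpha u_\alpha v_\alpha^*$. Define

$$g(s,t)=\det\begin{pmatrix}I+\sum s_\alpha u_\alpha u_\alpha^*&M\\-M^*&I+\sum t_\alpha v_\alpha v_\alpha^*\end{pmatrix}.$$

This polynomial is multi-affine and positive on the closed positive orthant. Its coefficients are therefore nonnegative: set some variables to 0 and send the rest to infinity. Substituting $s_\alpha=a_k/n_k$ and $t_\alpha=b_k/N_k$ shows that $D$ also has nonnegative coefficients.

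*The formula for Z.* Replace $M$ by $M+xu_\alpha v_\alpha^*$. As a function of $s_\alpha,t_\alpha,x$, the determinant is a linear combination of the minors of $\begin{pmatrix}s_\alpha&x\\-\bar x&t_\alpha\end{pmatrix}$, namely

$$1,\quad s_\alpha,\quad t_\alpha,\quad x,\quad \bar x,\quad s_\alpha t_\alpha+|x|^2.$$

So averaging over $x=x_\alpha$ at $s_\alpha=t_\alpha=0$ has the same effect as setting $x=0$ and applying

$$\mathcal E_\alpha=(1+\partial_{s_\alpha}\partial_{t_\alpha})\big|_{s_\alpha=t_\alpha=0}.$$

Hence $Z=\prod_\alpha\mathcal E_\alpha\, g=\exp(\sum\partial_{s_\alpha}\partial_{t_\alpha})g\,|_0$. For fixed $k$, the operator $\sum_{i,j}\partial_{s_\alpha}\partial_{t_\alpha}$ differentiates the upper diagonal block in direction $R_k$ and the lower one in direction $T_k$. Thus

$$Z=\exp\Big(\sum_k\partial_{a_k}\partial_{b_k}\Big)D\,\Big|_0=\sum_m m!\,d_m.$$

*Upper bounds.* Let $(a,b)$ solve (2), and put $a_k'=m_k/b_k$. Since $D=\det B\det(A+MB^{-1}M^*)$, the function $\log D(\cdot,b)$ is concave. Its gradient at $a$ is $b$. Therefore

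$$d_m\prod_k m_k^{m_k}\le D(a',b)\le D(a,b)\,e^{\sum b_k(a_k'-a_k)}=e^{\mathcal V+\sum m_k}.$$

This proves (3). By rank considerations, $d_m=0$ unless $m_k\le r_k$ for all $k$. We have $j!e^j/j^j\le e\sqrt j$ for $j\ge1$, and $1+er^{3/2}\le(1+r)^2$. Summing (3) gives the upper bound in (4).

*Lower bound.* With $P,Q$ from (2), put

$$s_\alpha^\circ=v_\alpha^*Qv_\alpha,\qquad t_\alpha^\circ=u_\alpha^*Pu_\alpha,\qquad \mu_\alpha=s_\alpha^\circ t_\alpha^\circ>0.$$

At $(s^\circ,t^\circ)$ the diagonal blocks are $A$ and $B$. So at this point $g=D(a,b)$ and

$$s_\alpha\partial_{s_\alpha}\log g=t_\alpha\partial_{t_\alpha}\log g=\mu_\alpha.$$

Also $\sum\mu_\alpha=\sum a_kb_k$.

For a polynomial $h$ in some of the pairs $(s_\alpha,t_\alpha)$, define

$$\operatorname{cap}h=\inf_{s,t>0}\frac{h(s,t)}{\prod(s_\alpha t_\alpha)^{\mu_\alpha}},$$

where the product runs over those pairs. The function $\log g$ is convex in the logarithms of the variables, so $(s^\circ,t^\circ)$ attains the infimum for $g$. Thus $\operatorname{cap}g=D(a,b)\prod\mu_\alpha^{-\mu_\alpha}$.

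Negating the lower block row shows, by (S1), that $g(s,-t)$ is stable. Let $h$ be obtained from $g$ by applying some of the $\mathcal E_\alpha$. Its constant term is positive, so $h(s,-t)$ is stable by (S2).

Fix all variables of $h$ at positive values, except one pair $(s,t)=(s_\alpha,t_\alpha)$. Then $h=c_0+c_1s+c_2t+c_3st$ with $c_i\ge0$, and (S3) gives $c_1c_2\le c_0c_3$. With $\mu=\mu_\alpha$,

$$\inf_{st=\mu}h=c_0+2\sqrt{\mu c_1c_2}+\mu c_3\le(\sqrt{c_0}+\sqrt{\mu c_3})^2\le(1+\mu)(c_0+c_3)\le e^\mu\,\mathcal E_\alpha h.$$

Hence $\operatorname{cap}(\mathcal E_\alpha h)\ge(\mu_\alpha/e)^{\mu_\alpha}\operatorname{cap}h$. Eliminating all the pairs gives $Z\ge D(a,b)e^{-\sum\mu_\alpha}=e^{\mathcal V}$. ∎

## 3. Proof of Theorem 1

Minors always include the empty minor, which equals 1.

**Lemma 4 (total influence).** Let $X$ have $r$ columns and independent centered entries of variance 1. Let $\Gamma(X)$ be a linear combination of minors of $X$, with coefficients in a Hilbert space. Put

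$$\beta_j(\Gamma)=\max_{\|e\|=1}\ \mathbb E\Big\|\sum_i e_i\frac{\partial\Gamma}{\partial X_{ij}}\Big\|^2 .$$

Then $\sum_{j=1}^r\beta_j(\Gamma)\le\mathbb E\|\Gamma\|^2$.

*Proof.* For a set $J$ of columns, let $X_J$ be their exterior product. Write $\Gamma=\sum_Jc_J(X_J)$ with linear maps $c_J$.

Square-free monomials in the entries are orthonormal. So distinct minors are orthogonal, and a minor of order $d$ has second moment $d!$. Therefore

$$\mathbb E\|\Gamma\|^2=\sum_J|J|!\,\|c_J\|_{\rm HS}^2.$$

The derivative in the definition of $\beta_j$ equals $\sum_{J\ni j}\pm c_J(e\wedge X_{J\setminus j})$. Exterior multiplication by a unit vector is a contraction. The same orthogonality then gives

$$\beta_j\le\sum_{J\ni j}(|J|-1)!\,\|c_J\|_{\rm HS}^2.$$

Sum over $j$. ∎

**Lemma 5 (one column).** Let $x_1,x_2,\dots$ be finitely many independent centered variables of variance 1 satisfying (F). Let $\xi_0,\xi_1,\dots$ be vectors in a Hilbert space such that

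$$\sum_{i\ge0}\|\xi_i\|^2=1,\qquad \Big\|\sum_{i\ge1}e_i\xi_i\Big\|^2\le\beta\|e\|^2\quad\text{for all }e.$$

Then $q=\|\xi_0+\sum_{i\ge1}x_i\xi_i\|^2$ satisfies $\mathbb Eq^{-\kappa}\le1+C\beta$.

*Proof. Step 1: $\mathbb Eq^{-2\kappa}\le C$.* Take scalars with $\sum_{i\ge0}|c_i|^2=1$. Put $Y=c_0+\sum_{i\ge1} c_ix_i$ and $\sigma^2=\sum_{i\ge1}|c_i|^2$. For $0<t\le1/16$ we bound $\mathbb P(|Y|\le t)$ in three cases.

- If $\sigma^2\le\sqrt t$, the event forces $|Y-c_0|\ge1/2$. Chebyshev's inequality gives the bound $4\sqrt t$.
- If $|c_i|\ge\sqrt t$ for some $i\ge1$, condition on the other variables. Then (F) gives $Lt^{\gamma/2}$.
- Otherwise $\sigma>t^{1/4}$ and $\sum_{i\ge1}|c_i|^3\le\sqrt t\,\sigma^2$. The real or imaginary part of $Y$ has variance at least $\sigma^2/2$. The Berry–Esseen theorem for that part gives $C\sqrt t/\sigma\le Ct^{1/4}$.

Thus $\mathbb P(|Y|\le t)\le Ct^{\gamma/4}$. Since $4\kappa<\gamma/4$, we get $\mathbb E|Y|^{-4\kappa}\le C$. Expanding in an orthonormal basis writes $q$ as a convex combination of such variables $|Y|^2$. Jensen's inequality finishes the step.

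*Step 2: fluctuations.* Set $x_0=1$ and write $q-1=S_1+S_2$, where

$$S_1=\sum_{i\ge1}\|\xi_i\|^2(|x_i|^2-1),\qquad S_2=2\operatorname{Re}\sum_{0\le i<l}\bar x_ix_l\langle\xi_i,\xi_l\rangle.$$

By duality, the hypothesis gives $\sum_{l\ge1}|\langle\xi_i,\xi_l\rangle|^2\le\beta\|\xi_i\|^2$ for every $i\ge0$. So both $\sum_{i\ge1}\|\xi_i\|^4$ and $\sum_{i<l}|\langle\xi_i,\xi_l\rangle|^2$ are at most $\beta$. In particular $\mathbb ES_1^2\le L\beta$.

For martingale differences $y_l$, Burkholder's inequality gives $\|\sum y_l\|_4^2\le C\sum\|y_l\|_4^2$. Applying it first in $l$ and then in $i$ yields $\mathbb ES_2^4\le C\beta^2$.

The inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives $\mathbb Ee^{-\lambda S_1}\le e^{\lambda^2L\beta/2}$ for $\lambda\ge0$. Hence $\mathbb P(S_1\le-1/4)\le e^{-1/(32L\beta)}$. Altogether,

$$\mathbb E(q-1)^2\le C\beta,\qquad \mathbb P(q<1/2)\le C\beta^2.$$

*Step 3.* By Taylor's theorem,

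$$q^{-\kappa}\le1-\kappa(q-1)+C(q-1)^2+q^{-\kappa}\mathbf 1_{q<1/2}.$$

Take expectations, using $\mathbb Eq=1$. Bound the last term by Cauchy–Schwarz and Steps 1 and 2. ∎

*Proof of Theorem 1.* Let $\Gamma$ be the vector of all minors of $H$. By Cauchy–Binet, $e^{\mathcal I}=\|\Gamma\|^2$.

Expose the blocks $X_1,\dots,X_K$ in order. Within $X_k$, expose one column at a time if $n_k\le N_k$, and one row at a time otherwise. The argument for rows is the same, applied to the transpose.

Suppose that $r$ columns of the current block remain. They form a matrix $X'$, and $H=M'+U_kX'V'^*$, where $M'$ and $V'$ do not involve $X'$. Expand the minors of this sum and apply Cauchy–Binet. Conditionally on the exposed entries, $\Gamma$ is then a linear combination of minors of $X'$. Its coefficients lie in the vector-valued $L^2$ space of the later blocks.

Let $Z'\ge1$ be the current conditional expectation of $\|\Gamma\|^2$. By Lemma 4, some remaining column $j$ has $\beta_j(\Gamma)\le Z'/r$. Expose the first such column. This choice depends only on exposed entries, so the unexposed entries keep their product law.

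The vector $\Gamma$ is affine in this column:

$$\Gamma/\sqrt{Z'}=\xi_0+\sum_iX'_{ij}\,\xi_i.$$

View the $\xi_i$ in the $L^2$ space of the other unexposed entries. If $Z''$ is the next conditional expectation of $\|\Gamma\|^2$, then $Z''/Z'$ is the variable $q$ of Lemma 5, with $\beta=1/r$.

These ratios multiply to $e^{\mathcal I}/Z$. Successive conditioning gives

$$\mathbb Ee^{-\kappa(\mathcal I-\log Z)}\le\prod_k\prod_{r=1}^{r_k}\Big(1+\frac Cr\Big)\le e^{C\Lambda}.$$

Jensen's inequality gives $\mathbb Ee^{\kappa(\mathcal I-\log Z)}\le1$. Combining these bounds with (4) and $\Lambda\ge\log2$ proves the exponential moment bound. The other two statements follow from Jensen's and Markov's inequalities. ∎

## 4. Proof of Theorem 2

The entries are now standard complex Gaussians. Fix the $U_k$ and $V_k$. For $\tau\in(0,\infty)^K$, consider the channel $M+\sum\sqrt{\tau_k}\,U_kX_kV_k^*$. Denote its quantities $\mathbb E\mathcal I$, $Z$ and $\mathcal V$ by $u(\tau,M)$, $Z(\tau,M)$ and $\mathcal V(\tau,M)$.

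Define

$$\Delta_kf(M)=\sum_{i,j}\partial_{x_{ij}}\partial_{\bar x_{ij}}f(M+U_kxV_k^*)\Big|_{x=0}.$$

Gaussian integration by parts gives the heat equations

$$\partial_{\tau_k}u=\Delta_ku,\qquad \partial_{\tau_k}Z=\Delta_kZ.$$

The function $u$ is nondecreasing in each $\tau_k$, because

$$\Delta_k\log\det(I+MM^*)=\operatorname{tr}\big[R_k(I+MM^*)^{-1}\big]\operatorname{tr}\big[T_k(I+M^*M)^{-1}\big]\ge0.$$

### 4.1 A constant gap after changing the variances by a factor of four

**Lemma 6.** For all $\tau$ and $M$,

$$u(\tau,M)\le\mathcal V(4\tau,M)+K,\qquad \mathcal V(\tau,M)\le u(4\tau,M)+K.$$

*Proof.* Dividing all variances by 4 multiplies $d_m$ by $4^{-\sum m_k}$. Applying (3) at variances $4\tau$ therefore gives

$$Z(\tau,M)\le e^{\mathcal V(4\tau,M)}\Big(1+e\sum_{j\ge1}j4^{-j}\Big)^K\le e^{\mathcal V(4\tau,M)+K}.$$

Since $u\le\log Z$, the first inequality follows.

For the second, we first show that

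$$\tau_k\Delta_k\log Z\ge\frac{\mu_k^2}{2+\mu_k},\qquad\text{where }\mu_k=\tau_k\partial_{\tau_k}\log Z.\tag{5}$$

Split the vector of minors as $\Gamma=\sum_d\Gamma_d$, with $\Gamma_d$ homogeneous of degree $d$ in $X_k$. The parts are orthogonal in $L^2$. The numbers $p_d=\mathbb E\|\Gamma_d\|^2/Z$ sum to 1, and $\mu_k=\sum_d d\,p_d$.

For a matrix $e$ of Frobenius norm 1, let $\partial_e$ be the holomorphic derivative in $X_k$ in direction $e$. Lemma 4 and Cauchy–Schwarz give

$$\|\partial_e\Gamma_d\|_{L^2}\le\sum_j\|e_{\cdot j}\|\,\beta_j(\Gamma_d)^{1/2}\le\|\Gamma_d\|_{L^2}.$$

Shifting $M$ by $U_kxV_k^*$ is the same as shifting $X_k$ by $x/\sqrt{\tau_k}$. Also, $\partial_e\Gamma_d$ is orthogonal to every part except $\Gamma_{d-1}$. Hence

$$w:=\tau_k\sum_{i,j}|\partial_{x_{ij}}\log Z|^2=\max_e\frac{|\mathbb E\langle\Gamma,\partial_e\Gamma\rangle|^2}{Z^2}\le\Big(\sum_{d\ge1}\sqrt{p_{d-1}p_d}\Big)^2.$$

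Cauchy–Schwarz gives $w\le1-p_0$. With weights $d$ and $1/d$, it also gives

$$w\le\mu_k\sum_{d\ge1}\frac{p_{d-1}}d\le\mu_k\Big(1-\frac{1-p_0}2\Big)\le\mu_k\Big(1-\frac w2\Big).$$

So $w\le2\mu_k/(2+\mu_k)$. The heat equation gives $\tau_k\Delta_k\log Z=\mu_k-w$, which proves (5).

Now let $Y=\sum\sqrt{\tau_k}\,U_kX_kV_k^*$. For $t\in[0,1]$ put

$$\sigma(t)=\frac{(1-t)^2}4,\qquad F(t)=\mathbb E\log Z\big(\sigma(t)\tau,\ M+\sqrt t\,Y\big).$$

The function $Z$ is a polynomial and is at least 1. So $F$ is continuous, and for $0<t<1$ we may differentiate under the expectation. Since $\sigma'=-\sqrt\sigma$, inequality (5) gives

$$F'(t)\ge\frac1\sigma\sum_k\mathbb E\Big[\frac{\mu_k^2}{2+\mu_k}-\sqrt\sigma\,\mu_k\Big].$$

If $\mu_k\ge2$, the bracket is nonnegative, because $\sqrt\sigma\le1/2$. If $\mu_k\le2$, it is at least $\mu_k^2/4-\sqrt\sigma\mu_k\ge-\sigma$. Thus $F'\ge-K$, and (4) gives

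$$u(\tau,M)=F(1)\ge\log Z(\tau/4,M)-K\ge\mathcal V(\tau/4,M)-K.\qquad∎$$

### 4.2 The deterministic equivalent almost solves the heat equation

**Lemma 7.** The function $\mathcal V(\tau,M)$ is smooth. The numbers $m_k=\tau_k\partial_{\tau_k}\mathcal V$ lie in $(0,N]$ and satisfy

$$\sum_k m_k\,\big|\tau_k\Delta_k\mathcal V-m_k\big|\le2K.\tag{6}$$

*Proof.* Matrix norms in this proof are Frobenius norms unless stated otherwise.

After rescaling $a_k$, the number $\mathcal V(\tau,M)$ is the value of $\log D(a,b)-\sum a_kb_k/\tau_k$ at its unique positive critical point. Define $m_k=a_kb_k/\tau_k>0$ there. We show below that this critical point is nondegenerate. The implicit function theorem then gives smoothness and $m_k=\tau_k\partial_{\tau_k}\mathcal V$.

*Normalization.* At the critical point put

$$G=A^{-1/2}MB^{-1/2},\qquad \hat U_k=\sqrt{a_k}\,A^{-1/2}U_k,\qquad \hat V_k=\sqrt{b_k}\,B^{-1/2}V_k,$$

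and let $\hat R_k=\hat U_k\hat U_k^*$ and $\hat T_k=\hat V_k\hat V_k^*$. Then

$$\sum_k\hat R_k=I-A^{-1}\prec I,\qquad \sum_k\hat T_k=I-B^{-1}\prec I.\tag{7}$$

For the rest of this proof, let $P=(I+GG^*)^{-1}$, $Q=(I+G^*G)^{-1}$ and $W=G^*P=QG^*$. Then

$$\begin{pmatrix}I&G\\-G^*&I\end{pmatrix}^{-1}=\begin{pmatrix}P&-W^*\\W&Q\end{pmatrix},\qquad W^*W=P-P^2,\qquad WW^*=Q-Q^2.$$

The critical point equations read $\operatorname{tr}\hat R_kP=\operatorname{tr}\hat T_kQ=m_k$. In particular $m_k\le N$.

*Derivatives.* Perturb $a_k$ to $a_k(1+\phi_k)$, $b_k$ to $b_k(1+\psi_k)$, and $M$ to $M+\sum\sqrt{a_kb_k}\,U_kx_kV_k^*$. Write

$$\Phi=\sum\phi_k\hat R_k,\qquad \Psi=\sum\psi_k\hat T_k,\qquad E=\sum\hat U_kx_k\hat V_k^*.$$

Up to an additive constant, the function whose critical value we take becomes

$$\ell=\log\det\begin{pmatrix}I+\Phi&G+E\\-(G+E)^*&I+\Psi\end{pmatrix}-\sum_k m_k(1+\phi_k)(1+\psi_k).$$

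At the origin, its Hessian in $\theta=(\phi,\psi)\in\mathbb R^{2K}$ is the quadratic form

$$\mathcal H(\theta)=-\operatorname{tr}(P\Phi P\Phi)-\operatorname{tr}(Q\Psi Q\Psi)+2\operatorname{tr}(W\Phi W^*\Psi)-2\sum_k m_k\phi_k\psi_k.$$

The holomorphic derivative of $\ell$ in direction $E$ is $\operatorname{tr}WE$. Differentiating this in direction $\theta$ gives $-\operatorname{tr}J(\theta)E$, where

$$J(\theta)=W\Phi P+Q\Psi W.$$

The mixed holomorphic–antiholomorphic second derivative in direction $E$ is $\operatorname{tr}QE^*PE$. Its sum over the entries of $x_k$ is $\operatorname{tr}(\hat R_kP)\operatorname{tr}(\hat T_kQ)=m_k^2$.

When $\mathcal H$ is invertible, the complex Hessian of the critical value is the Schur complement $\ell_{x\bar x}-\ell_{x\theta}\ell_{\theta\theta}^{-1}\ell_{\theta\bar x}$. Since $a_kb_k=m_k\tau_k$, this gives

$$m_k\tau_k\Delta_k\mathcal V=m_k^2-\operatorname{tr}(\mathcal H^{-1}\Sigma_k),\qquad \Sigma_k(\theta)=\|\hat V_k^*J(\theta)\hat U_k\|^2.\tag{8}$$

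Here quadratic forms are identified with real symmetric matrices, and the trace does not depend on the basis of $\mathbb R^{2K}$. By (7),

$$\sum_k\Sigma_k(\theta)\le\|J(\theta)\|^2.\tag{9}$$

*Two definite subspaces.* Let $\psi=\pm\phi\ne0$. Cauchy–Schwarz and (7) give $\Phi^2\preceq c\sum\phi_k^2\hat R_k$ and $\Psi^2\preceq c\sum\phi_k^2\hat T_k$ for some $c<1$. Therefore

$$\operatorname{tr}P\Phi^2+\operatorname{tr}Q\Psi^2<2\sum_k m_k\phi_k^2.\tag{10}$$

First suppose $\psi=-\phi$. Let $J_0=Q^{1/2}(G^*\Phi+\Psi G^*)P^{1/2}$, so that $J=Q^{1/2}J_0P^{1/2}$. Expand $\|J_0\|^2$ using $GQG^*=I-P$ and $G^*PG=I-Q$. Together with (10), this gives

$$\mathcal H(\theta)=\|J_0\|^2-\operatorname{tr}P\Phi^2-\operatorname{tr}Q\Psi^2+2\sum_k m_k\phi_k^2>\|J_0\|^2\ge\|J\|^2.\tag{11}$$

Next suppose $\psi=\phi$. We have

$$2\operatorname{tr}(W\Phi W^*\Psi)\le\|W\Phi\|^2+\|\Psi W\|^2\le\operatorname{tr}P\Phi^2+\operatorname{tr}Q\Psi^2.$$

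In an eigenbasis of $P$, with eigenvalues $p_i\in(0,1]$,

$$2\|W\Phi P\|^2=\sum_{i,j}p_ip_j\big[p_i(1-p_j)+p_j(1-p_i)\big]|\Phi_{ij}|^2\le\operatorname{tr}(P\Phi P\Phi).$$

Likewise $2\|Q\Psi W\|^2\le\operatorname{tr}(Q\Psi Q\Psi)$. With (10), these inequalities give

$$-\mathcal H(\theta)>\operatorname{tr}(P\Phi P\Phi)+\operatorname{tr}(Q\Psi Q\Psi)\ge\|J\|^2.\tag{12}$$

*Conclusion.* The subspaces $\{\psi=-\phi\}$ and $\{\psi=\phi\}$ are complementary. By (11) and (12), they have bases in which

$$\mathcal H=\begin{pmatrix}I&S\\S^T&-I\end{pmatrix}$$

for some real matrix $S$. Then $\mathcal H^2=\operatorname{diag}(I+SS^T,\,I+S^TS)\succeq I$. So $\mathcal H$ is invertible, and $\mathcal H^{-1}$ has operator norm at most 1.

Each of the $2K$ basis vectors $\theta$ has $\|J(\theta)\|^2\le1$, again by (11) and (12). Since $\Sigma_k\succeq0$, inequality (9) gives

$$\sum_k|\operatorname{tr}(\mathcal H^{-1}\Sigma_k)|\le\sum_k\operatorname{tr}\Sigma_k\le2K.$$

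Now (8) yields (6). ∎

### 4.3 Comparison

*Proof of Theorem 2.* Let $(f,g)$ be either $(u,\mathcal V)$ or $(\mathcal V,u)$. We show that $f-g\le6K$.

Let $\rho^\circ=\sqrt{\log4}\,(1,\dots,1)\in\mathbb R^K$. For $s,\rho\in\mathbb R^K$ and $\delta>0$, define

$$\Theta_\delta(s,\rho,M)=f(e^s,M)-g(e^{s+\rho^2},M)-4\sqrt K\,|\rho-\rho^\circ|-\delta|s|^2-e^{-1/\delta}\|M\|_F^2.$$

Exponentials and squares of vectors are taken coordinatewise, and $|\cdot|$ is the Euclidean norm.

The function $g$ is nondecreasing in each variance, and $f-g$ is bounded by Theorem 1. So the first two terms together are bounded above, and $\Theta_\delta$ attains its maximum. Comparison with the value at $(0,\rho^\circ,0)$ shows that $|s|=O(\delta^{-1/2})$ at any maximizer. Here and below, asymptotic notation refers to $\delta\to0$ with the $U_k,V_k$ fixed.

We claim that for small $\delta$ every maximizer has $\rho=\rho^\circ$. Suppose instead that $\rho\ne\rho^\circ$ along a sequence $\delta\to0$. Then $\Theta_\delta$ is smooth at these maximizers.

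Let $m_k^f,m_k^g\ge0$ be the values of $\tau_k\partial_{\tau_k}f$ and $\tau_k\partial_{\tau_k}g$ at their respective arguments. The conditions for a maximum in $s$, $\rho$ and $M$ give

$$m_k^f-m_k^g=2\delta s_k=o(1),\tag{13}$$

$$\rho_km_k^g=2\sqrt K\,\frac{\rho_k^\circ-\rho_k}{|\rho-\rho^\circ|},\tag{14}$$

$$\Delta_kf\le\Delta_kg+O(e^{-1/\delta}).\tag{15}$$

Let $m_k$ be whichever of $m_k^f,m_k^g$ belongs to $\mathcal V$, so that $0<m_k\le N$. Equation (14) forces $0\le\rho_k\le\sqrt{\log4}$. Together with (13), it gives

$$\sum_k\rho_k^2m_k^2=4K+o(1).$$

Let $\tau$ be the variance vector at which $\mathcal V$ is evaluated. Multiply (15) by $\tau_k$, which is at most $e^{O(\delta^{-1/2})}$. Using the heat equation for $u$ and (13), we obtain

$$\tau_k\Delta_k\mathcal V\le e^{-\rho_k^2}m_k+o(1)\quad\text{if }f=\mathcal V,$$

$$\tau_k\Delta_k\mathcal V\ge e^{\rho_k^2}m_k-o(1)\quad\text{if }g=\mathcal V.$$

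For $0\le y\le\log4$, we have $e^y-1\ge1-e^{-y}\ge0.54\,y$. In both cases, therefore,

$$\sum_km_k|\tau_k\Delta_k\mathcal V-m_k|\ge0.54\sum_k\rho_k^2m_k^2-o(1)=2.16K-o(1).$$

This contradicts Lemma 7 and proves the claim.

At $\rho=\rho^\circ$, Lemma 6 gives $\Theta_\delta\le K$. Hence $\Theta_\delta\le K$ everywhere for small $\delta$. Setting $\rho=0$ and letting $\delta\to0$ gives

$$f-g\le K+4\sqrt K\,|\rho^\circ|=\big(1+4\sqrt{\log4}\big)K<6K.\qquad∎$$

## 5. Consequences and sharpness

### Multiple-access capacity

Let user $i$ have a channel $H_i$ of the form (1), with $K_i$ terms. The users' channels are independent and known to the receiver. The Gaussian noise has any covariance $\Xi\succ0$.

The ergodic capacity region is the union, over admissible input covariances $\Omega_i$, of the rate polytopes in which each set $S$ of users has total rate at most

$$\mathbb E\log\det\Big(I+\Xi^{-1}\sum_{i\in S}H_i\Omega_iH_i^*\Big).\tag{16}$$

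**Corollary 8.** For complex Gaussian fading, (16) is within $6\sum_{i\in S}K_i$ nats of its deterministic equivalent, for all $S$ and all $\Omega_i$. Under (F), it is within $C\Lambda_S$, where $\Lambda_S$ is $\Lambda$ computed over the blocks of the users in $S$.

Consequently, input covariances that maximize the deterministic sum rate come within $12\sum_iK_i$ nats of the sum capacity for Gaussian fading. The same covariances come within $C\Lambda$ of the sum capacity for every fading law satisfying (F).

*Proof.* The concatenation of the matrices $\Xi^{-1/2}H_i\Omega_i^{1/2}$, $i\in S$, has the form (1). Apply Theorems 1 and 2. Maximizing a uniform approximation loses at most twice its error. ∎

For the Rician model of [1], the approximation error is at most 6 nats per user, however many antennas the user has. The paper [1] asked whether designs made for Gaussian fading still work under non-Gaussian fading, and answered this asymptotically at fixed SNR. Corollary 8 answers it at every finite size, uniformly in the SNR.

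### Eigenvalues of non-Hermitian matrices

Let $H$ be square, with eigenvalues $\lambda_1,\dots,\lambda_N$. Form $\mathbf H$ by replacing the entries of the $X_k$ with free standard circular elements of a tracial von Neumann algebra $(\mathcal A,\varphi)$. The Brown measure of $\mathbf H$ is the probability measure $\nu$ characterized by

$$N\int\log|z-w|^2\,d\nu(w)=\lim_{\eta\downarrow0}(\operatorname{tr}\otimes\varphi)\log\big(\eta^2+(\mathbf H-z)(\mathbf H-z)^*\big).$$

**Corollary 9.** Under (F), every $h\in C_c^2(\mathbb C)$ satisfies

$$\mathbb E\Big|\sum_ih(\lambda_i)-N\int h\,d\nu\Big|\le C\Lambda\,\|\nabla^2h\|_{L^1},$$

where $\nabla^2$ is the Laplacian. For complex Gaussian entries,

$$\Big|\mathbb E\sum_ih(\lambda_i)-N\int h\,d\nu\Big|\le\frac{3K}{2\pi}\|\nabla^2h\|_{L^1}.$$

*Proof.* Replace $M,U_k,V_k$ by $M\otimes I_p$, $p^{-1/2}U_k\otimes I_p$ and $V_k\otimes I_p$, and use Gaussian blocks of size $pN_k\times pn_k$. The solution of (2) becomes $(pa,b)$, so the deterministic equivalent becomes $p\mathcal V$.

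As $p\to\infty$, independent normalized $p\times p$ complex Gaussian matrices converge in ∗-moments to free circular elements [17]. Dividing Theorem 2 by $p$ therefore gives

$$\mathcal V=(\operatorname{tr}\otimes\varphi)\log(1+\mathbf H\mathbf H^*).$$

Apply Theorem 1 to $(H-z)/\eta$, add $N\log\eta^2$ to both quantities, and let $\eta\downarrow0$. The logarithmic potential of $\nu$ is finite for almost every $z$. For such $z$, Fatou's lemma gives

$$\mathbb E\Big|\log|\det(H-z)|^2-N\int\log|z-w|^2d\nu(w)\Big|\le C\Lambda.$$

Integrate the difference inside the absolute value against $\nabla^2h/(4\pi)$ to obtain the first bound. For the second, use Theorem 2 and monotone convergence in the same way. ∎

The norm $\|\nabla^2h\|_{L^1}$ is invariant under dilations. So Corollary 9 is a local law at all locations and scales, with an error of $O(\Lambda)$ eigenvalues. Local laws with error $N^\varepsilon$ are known for independent entries, and for correlated entries with a nondegenerate covariance [18]. Under (F), Corollary 9 needs no assumption on $M$, $U_k$, $V_k$ or the regularity of $\nu$.

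### Sharpness and limits

Take $H=\sqrt\varrho\,\operatorname{diag}(X_1,\dots,X_K)$ with $r\times r$ blocks, and let $\varrho\to\infty$. Solving (2) gives $\mathcal V=K(r\log(\varrho r)-r)+o(1)$.

1. **The order K in Theorem 2 is optimal.** For complex Gaussian entries and $r=1$, the difference $\mathbb E\mathcal I-\mathcal V$ tends to $(1-\gamma_{\rm Euler})K\approx0.42K$.

2. **The order Λ in Theorem 1 is optimal.** For real Gaussian entries, $(\det X_k)^2$ is distributed as a product of independent variables $\chi_1^2,\dots,\chi_r^2$. Since $\mathbb E\log\chi_j^2=\log j-1/j+O(j^{-2})$, the difference $\mathbb E\mathcal I-\mathcal V$ tends to $-\frac K2\log r+O(K)$.

3. **Some small-ball condition is necessary.** If $x$ has an atom at $w$, the scalar channel $\sqrt\varrho\,(x-w)$ has $\mathcal V-\mathbb E\mathcal I\sim\mathbb P(x=w)\log\varrho$, which is unbounded.

The bounds give a small error per antenna when the blocks are large on average. They do not do so when every block is a single column. I do not know whether Theorem 2 extends, with a larger constant, to all circularly symmetric laws satisfying (F).

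## References

1. C.-K. Wen, G. Pan, K.-K. Wong, M.-H. Guo, J.-C. Chen, *A deterministic equivalent for the analysis of non-Gaussian correlated MIMO multiple access channels*, arXiv:1108.4096.
2. W. Hachem, P. Loubaton, J. Najim, *Deterministic equivalents for certain functionals of large random matrices*, Ann. Appl. Probab. 17 (2007).
3. R. Couillet, M. Debbah, J. Silverstein, *A deterministic equivalent for the analysis of correlated MIMO multiple access channels*, IEEE Trans. Inf. Theory 57 (2011).
4. W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim, L. Pastur, *A new approach for capacity analysis of large dimensional multi-antenna channels*, arXiv:cs/0612076.
5. J. Dumont, W. Hachem, S. Lasaulce, P. Loubaton, J. Najim, *On the capacity achieving covariance matrix for Rician MIMO channels: an asymptotic approach*, arXiv:0710.4051.
6. J. Zhang, C.-K. Wen, S. Jin, X. Gao, K.-K. Wong, *On capacity of large-scale MIMO multiple access channels with distributed sets of correlated antennas*, arXiv:1209.5513.
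7. X. Zhang, S. H. Song, *Bias for the trace of the resolvent and its application on non-Gaussian and non-centered MIMO channels*, arXiv:2108.09643.
8. H. Li, X. Liu, G. Pan, *Mutual information and outage analysis of correlated non-Gaussian MIMO channels*, arXiv:2612.10334.
9. Y. Chen, A. Goldsmith, Y. Eldar, *Backing off from infinity: performance bounds via concentration of spectral measure for random MIMO channels*, arXiv:1312.2574.
10. A. Bandeira, M. Boedihardjo, R. van Handel, *Matrix concentration inequalities and free probability*, Invent. Math. 234 (2023); T. Brailovskaya, R. van Handel, *Universality and sharp matrix concentration inequalities*, Geom. Funct. Anal. 34 (2024).
11. X. Gao, B. Jiang, X. Li, A. Gershman, M. McKay, *Statistical eigenmode transmission over jointly-correlated MIMO channels*, arXiv:0903.1952; L. Gurvits, *A proof of the log-concavity conjecture related to the computation of the ergodic capacity of MIMO channels*, arXiv:0911.0696.
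12. Y. Han, Z. Song, *A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices*, arXiv:2611.25547.
13. L. Gurvits, *Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all*, Electron. J. Combin. 15 (2008); N. Anari, S. Oveis Gharan, *A generalization of permanent inequalities and applications in counting and optimization*, STOC 2017.
14. J. W. Helton, R. Rashidi Far, R. Speicher, *Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints*, IMRN (2007). We use the following statement: if $\operatorname{Re}V\succ0$ and $\eta$ is a positive linear map, then $(V+\eta(W))W=I$ has exactly one solution with $\operatorname{Re}W\succ0$. For (2), $W$ is the inverse of the block matrix defining $D$.
15. D. Wagner, *Multivariate stable polynomials: theory and applications*, Bull. Amer. Math. Soc. 48 (2011).
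16. M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).
17. D. Voiculescu, *Limit laws for random matrices and free products*, Invent. Math. 104 (1991).
18. P. Bourgade, H.-T. Yau, J. Yin, *Local circular law for random matrices*, Probab. Theory Related Fields 159 (2014); J. Alt, T. Krüger, *Inhomogeneous circular law for correlated matrices*, J. Funct. Anal. 281 (2021).
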